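\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{introq}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathbf i}
\newcommand{\T}{\mathcal T}
\newcommand{\Sk}{\operatorname{Sk}_s}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dlog}{\,d\log}

\title{On refined Chern--Simons theory in genus three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula, in every genus and at every level, for the connection whose monodromy is the $SU(2)$ quantum representation of the mapping class group. The formula uses only theta constants, and the level enters through one coefficient. We show that the formula defines a flat connection for all values of this coefficient exactly when the genus is at most four. This produces $q,t$-refined representations in genus three and four, over the moduli space of curves with no vanishing theta constant. In genus three we also construct loop operators, indexed by the $E_7$ diagram, which satisfy the $q$-Serre relations of the genus two double affine Hecke algebra.
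\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$. Its Kauffman bracket skein algebra $\Sk(\Sigma_g)$ is generated by simple closed curves, and it quantises the $\mathrm{SL}_2$ character variety. For each level $K\ge1$ and a suitable root of unity $s$, it acts on a finite dimensional space $V_K$. The same space carries the Witten--Reshetikhin--Turaev (WRT) projective representation of the mapping class group $\Mod(\Sigma_g)$.

In low genus these structures admit a second parameter. For the torus, Aganagic and Shakirov \cite{AS15} used Macdonald polynomials to deform the WRT representation. Their \emph{refined Chern--Simons theory} has parameters $q,t$ with $t=-q^{-K/2}$, a Dehn twist has eigenvalues $q^{j^2/4}t^{j/2}$ for $0\le j\le K$, and the skein algebra is replaced by the $A_1$ spherical double affine Hecke algebra (DAHA). Arthamonov and Shakirov \cite{AS19,AS20} extended both the representations and the algebra to genus two. Cooke and Samuelson \cite{CS21} identified the $t=q$ specialisation of this algebra with $\Sk(\Sigma_2)$. The algebra has since been shown to be flat \cite{Art23} and to have a cluster realisation \cite{ACD+24}.

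The question raised at the start of \cite{AS20} is whether the refinement continues to genus three and beyond. Our goal is to construct such a continuation. It exists in genus three and four once one divisor is removed from the moduli space of curves and $V_K$ is enlarged, and the construction fails from genus five onwards.

\subsection{A formula for the connection}

The WRT representation is the monodromy of a projectively flat connection on Teichm\"uller space $\T_g$, due to Tsuchiya--Ueno--Yamada \cite{TUY89} and Hitchin \cite{Hit90}. Our first task is to write this connection down. Throughout, $g\ge2$ and $\ii=\sqrt{-1}$.

Let $S=\bigoplus_K S_K$ be the polynomial ring in $2^g$ variables $x_a$, where $a\in\F_2^g$. An \emph{even characteristic} is a pair $m=(\epsilon,\delta)\in\F_2^g\times\F_2^g$ with $\epsilon\cdot\delta=0$. It determines a theta constant $\theta_m$ on $\T_g$, a quadric and a Laplacian:
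\[
\xi_m=\sum_a(-1)^{a\cdot\delta}x_ax_{a+\epsilon},\qquad
\Delta_m=\sum_a(-1)^{a\cdot\delta}\frac{\partial^2}{\partial x_a\,\partial x_{a+\epsilon}}.
\]
Let $\T_g^\circ\subset\T_g$ be the open set where no $\theta_m$ vanishes. For $h\in\C$ we define a connection on the trivial bundle over $\T_g^\circ$ with fibre $S_K$ by
\begin{equation}\label{eq:main}
\nabla^h=d+h\,\Omega,\qquad \Omega=2^{-g}\sum_{m\text{ even}}\dlog\theta_m\;\xi_m\Delta_m .
\end{equation}
The space $V_K$ consists of the sections of a line bundle $\mathcal L^K$ on the moduli space $SU_C(2)$ of rank two bundles with trivial determinant. Theta functions identify $V_1$ with $S_1$, so multiplying sections gives a map $\mu\colon S_K\to V_K$. We prove the following (see Theorem~\ref{thm:formula} and Corollary~\ref{cor:onto}).

\begin{introthm}\label{intro:1}
For all $g\ge 2$ and $K\ge1$, the map $\mu\colon S_K\to V_K$ is surjective at every point of $\T_g^\circ$. Up to a scalar $1$-form, it intertwines $\nabla^{1/(K+2)}$ with the connection on $V_K$.
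\end{introthm}

In genus two, an explicit formula in terms of the six branch points was found by van Geemen and de Jong \cite{vGdJ98}. This is the closest earlier result that we know of. Our proof uses the coset construction \cite{GKO86}, and specifically the expression of a coset stress tensor as a sum of Ising stress tensors, which goes back to \cite{DLMN98}.

Surjectivity of $\mu$ was proved for a generic curve by Abe \cite{Abe10}, and we use his theorem. Beauville \cite{Bea91} showed that surjectivity fails for $K=2$ when a theta constant vanishes. We therefore get a sharp statement.

\begin{introcor}
The ring $\bigoplus_K H^0(SU_C(2),\mathcal L^K)$ is generated in degree one if and only if $C$ has no vanishing even theta constant.
\end{introcor}

\subsection{The refined representations}

In \eqref{eq:main} the coefficient $h$ can be varied independently of $K$. Our main result says when this preserves flatness (see Theorems~\ref{thm:flat} and~\ref{thm:notflat}).

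\begin{introthm}\label{intro:2}
If $g\le4$, then $\nabla^h$ is flat for all $K$ and all $h\in\C$. If $g\ge5$, then it is not projectively flat for any $K\ge3$ and $h\ne0$.
\end{introthm}

Let $G_g$ be the orbifold fundamental group of $\T_g^\circ/\Mod(\Sigma_g)$. It surjects onto the whole of $\Mod(\Sigma_g)$, and $G_2=\Mod(\Sigma_2)$. For $g=3$ the orbifold is the moduli space of smooth plane quartics, and for $g=4$ it is that of smooth $(3,3)$ curves in $\mathbb P^1\times\mathbb P^1$. We write
\[
q^x=e^{2\pi\ii hx},\qquad t^{1/2}=\ii\,q^{-K/4}.
\]
Then $t=-q^{-K/2}$, as in \cite{AS15,AS20}, and $t^{1/2}=q^{1/2}$ when $h=1/(K+2)$. The next theorem is proved in Section~\ref{sec:reps}.

\begin{introthm}\label{intro:3}
For $g\le4$, the monodromy of $\nabla^h$ is a family of representations $\rho_{K,h}\colon G_g\to PGL(S_K)$, holomorphic in $h\in\C$, with the following properties.
\begin{enumerate}
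\item A small loop around a generic irreducible nodal curve, which lifts a nonseparating Dehn twist, acts with eigenvalues $q^{j^2/4}t^{j/2}$, for $0\le j\le K$.
\item At $h=1/(K+2)$, the level $K$ WRT representation is a quotient of $\rho_{K,h}$.
\item In genus three, the kernel of this quotient is $\rho_{K-4,h}$ if $K\ge4$, and is zero if $K\le3$.
\end{enumerate}
\end{introthm}

\subsection{Loop operators in genus three}

The Humphries curves $\gamma_1,\dots,\gamma_7$ on $\Sigma_3$ intersect according to the $E_7$ Dynkin diagram, and they generate $\Sk(\Sigma_3)$ over $\mathbb Q(s)$ by \cite{San18}. Their Dehn twists have natural lifts to $G_3$, which act on $S_K$ by operators $T_1,\dots,T_7$. We show that the curves themselves deform as well (see Theorem~\ref{thm:loops}).

\begin{introthm}\label{intro:4}
Let $g=3$ and let $K\ge3$ be odd. Suppose that $h\notin\mathbb Q$, or that $K+2$ is prime and $h=1/(K+2)$. There are operators $O_1,\dots,O_7$ on $S_K$, with eigenvalues $q^{j/2}t^{1/2}+q^{-j/2}t^{-1/2}$, such that $O_i$ and $O_k$ commute when $\gamma_i$ and $\gamma_k$ are disjoint, and
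\begin{gather}
O_i^2O_k-(q^{1/2}+q^{-1/2})\,O_iO_kO_i+O_kO_i^2=-(q^{1/2}-q^{-1/2})^2\,O_k,\label{eq:serre}\\
T_iO_kT_i^{-1}=\frac{q^{1/4}O_iO_k-q^{-1/4}O_kO_i}{q^{1/2}-q^{-1/2}}\label{eq:twist}
\end{gather}
when they meet once. When $h=1/(K+2)$, the operator $-O_i$ descends to the skein action of $\gamma_i$ on $V_K$.
\end{introthm}

These eigenvalues and relations are those of the generators of the genus two DAHA \cite{AS19}.

We should state the limits of these results. In genus three and four we deform $S_K$ rather than its quotient $V_K$, and the deformation does not in general descend from $G_g$ to $\Mod(\Sigma_g)$ (Remark~\ref{rmk:meridian}). In genus two, $\rho_{K,h}$ has the same dimension, twist eigenvalues and $t=q$ specialisation as the representation of \cite{AS20}, but we do not prove that the two are conjugate. Finally, the negative half of Theorem~\ref{intro:2} concerns only the connection \eqref{eq:main}.

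\subsection{Future directions}

\begin{introq}
Do the operators $O_i$ at all odd levels come from one algebra over $\C(q^{1/4},t^{1/2})$ with a polynomial representation in seven variables? What is the analogue in genus four?
\end{introq}

\begin{introq}
Is there an evaluation map, in the sense of \cite{CS21}, which turns these operators into refined Jones polynomials of knots on a genus three Heegaard surface?
\end{introq}

The paper is organised as follows. Section~\ref{sec:background} collects the facts we need about theta functions, conformal blocks and skein theory. In Section~\ref{sec:formula} we derive the formula for the connection, and in Section~\ref{sec:flat} we determine when it is flat. Section~\ref{sec:reps} describes the monodromy, and Section~\ref{sec:loops} constructs the loop operators. Two local calculations are deferred to the appendices.

\section{Background}\label{sec:background}

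\subsection{Theta functions and the Heisenberg group}

A point of $\T_g$ gives a curve $C$, its Jacobian $J$, and a period matrix $\tau$. Representing elements of $\F_2$ by $0$ and $1$, we put
\begin{align*}
\theta_{(\epsilon,\delta)}(\tau,z)&=\sum_{n\in\mathbb Z^g+\epsilon/2}\exp\big(\pi\ii\, n^T\tau n+\pi\ii\, n\cdot(2z+\delta)\big),\\
\Theta_a(\tau,z)&=\theta_{(a,0)}(2\tau,2z),
\end{align*}
and $\theta_m=\theta_m(\tau,0)$. The $\Theta_a$ form a basis of $H^0(J,2\Theta)$. For even $m$, Riemann's addition formula gives
\begin{equation}\label{eq:riemann}
\xi_m\big((\Theta_a(\tau,0))_a\big)=\theta_m^2 .
\end{equation}
Translations by $J[2]$ act projectively on this basis through the matrices
\[
M_{(\epsilon,\delta)}\colon x_a\mapsto(-1)^{a\cdot\delta}x_{a+\epsilon}.
\]
These generate the \emph{Heisenberg group} $\mathsf H$, a finite group of real orthogonal matrices. Two of them commute or anticommute according to the mod $2$ intersection number of the corresponding points of $J[2]$. The space $S_1$ is the only irreducible representation of $\mathsf H$ on which $-1$ acts by $-1$.

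From now on all characteristics $m,n$ are even, and we write $N_m=\xi_m\Delta_m$. We give $S_K$ the nondegenerate symmetric bilinear form $\langle f,f'\rangle=f(\partial)f'$.

\begin{lem}\label{lem:N}
\begin{enumerate}
\item The $\xi_m$ form a basis of $S_2$, and $\mathsf H$ acts on them by distinct characters.
\item Let $P_m$ be the projection of $S_2$ onto $\C\xi_m$. For $y_1,\dots,y_K\in S_1$,
\[
N_m(y_1\cdots y_K)=2^{g+1}\sum_{i<k}P_m(y_iy_k)\prod_{l\ne i,k}y_l .
\]
In particular $\sum_mN_m$ is a scalar on $S_K$.
\item Each $N_m$ is symmetric and commutes with $\mathsf H$.
\item A linear combination of commutators $[N_m,N_n]$ which vanishes on $S_K$ for one $K\ge3$ vanishes on all of $S$.
\item If $m\ne n$, then $[N_m,N_n]\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadric $\xi_m$ has the symmetric matrix $M_m$, and $\operatorname{tr}(M_mM_n)$ is $2^g$ if $m=n$ and $0$ otherwise. There are $2^{g-1}(2^g+1)=\dim S_2$ even characteristics, and the character of $\xi_m$ is the intersection pairing with $m$. This proves (1). It also shows that $N_m=2^{g+1}P_m$ on $S_2$, and (2) follows by the Leibniz rule. For (3), multiplication by $\xi_m$ is adjoint to $\Delta_m$, and an element of $\mathsf H$ rescales both by the same sign.

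For (4), move all derivatives in $[N_m,N_n]$ to the right. The result has terms of bidegree $(3,3)$ and $(2,2)$ in $(x,\partial)$. The $(2,2)$ part is zero because $P_m$ and $P_n$ commute. An operator of bidegree $(3,3)$ sends $y^K$ to $K(K-1)(K-2)\,y^{K-3}$ times its symbol at $y$, so it is determined by its action on $S_K$.

For (5), let $0\ne y\in S_1$. Then $N_n(\xi_ny)=(2^{g+1}+4)\,\xi_ny$, and $\Delta_m(\xi_ny)$ is a nonzero linear form since $M_nM_m$ is invertible. Thus $N_mN_n(\xi_ny)$ is a nonzero cubic divisible by $\xi_m$, while $N_nN_m(\xi_ny)$ is divisible by $\xi_n$. The two quadrics are irreducible and not proportional, so the two cubics differ.
\end{proof}

\subsection{Conformal blocks}

Let $\mathfrak g=\mathfrak{sl}_2$, and let $L_K$ be the integrable vacuum module of $\hat{\mathfrak g}$ at level $K$, with vacuum $|0\rangle$. For a curve $C$ with a point $p$ and a local coordinate at $p$, the space of \emph{conformal blocks} is
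\[
V_K=\{\psi\in L_K^*\mid \psi\circ Y=0\text{ for all }Y\in\mathfrak g\otimes\mathcal O(C\smallsetminus p)\}.
\]
We write $\ev(\psi)=\psi(|0\rangle)$. The tensor product of two vacua generates a copy of $L_{K+K'}$ in $L_K\otimes L_{K'}$, and restriction to it defines a product $V_K\otimes V_{K'}\to V_{K+K'}$. If $J^c$ is an orthonormal basis of $\mathfrak g$, then the Sugawara field at level $K$ is
\[
\mathsf T_K(z)=\frac1{2(K+2)}\sum_c :\!J^c(z)J^c(z)\!: .
\]
For a field $X(z)$ and a Laurent series $\ell(z)$, put $X[\ell]=\operatorname{Res}\ell(z)X(z)\,dz$.

\begin{thm}[\cite{TUY89}]
The $V_K$ form vector bundles with projectively flat connections, equivariant under $\Mod(\Sigma_g)$. Locally on $\T_g$, after choosing points and coordinates,
\begin{equation}\label{eq:TUY}
\nabla_v\psi=v(\psi)+\psi\circ\mathsf T_K[\ell_v],
\end{equation}
where the Laurent series $\ell_v$ represents the Kodaira--Spencer class of the vector field $v$, up to sign, and does not depend on $K$.
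\end{thm}

Laszlo \cite{Las98} identified this connection with Hitchin's, but we only use \eqref{eq:TUY}. The Verlinde formula gives $\dim V_2=2^{g-1}(2^g+1)$, and $\dim V_3=20,120,800$ for $g=2,3,4$.

\begin{thm}\label{thm:cited}
\begin{enumerate}
\item \textup{\cite{BL94}} There are isomorphisms $V_K\cong H^0(SU_C(2),\mathcal L^K)$, compatible with products, under which $\ev$ is evaluation at the trivial bundle.
\item \textup{\cite{Bea88}} Pulling back along $\eta\mapsto\eta\oplus\eta^{-1}$ gives an isomorphism $V_1\cong H^0(J,2\Theta)$ of projective representations of $J[2]$.
\item \textup{\cite{vGdJ98,Bel09}} The action of $J[2]$ on $V_K$ preserves $\nabla$ up to scalar $1$-forms.
\item \textup{\cite{Abe10}} For a generic curve, $\operatorname{Sym}^KV_1\to V_K$ is surjective.
\item \textup{\cite{NR87}} For a nonhyperelliptic curve of genus three, $V_1$ embeds $SU_C(2)$ in $\mathbb P^7$ as a quartic hypersurface, the Coble quartic.
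\end{enumerate}
\end{thm}

By (2) there is a local frame $\psi_a$ of $V_1$ corresponding to the $\Theta_a$, unique up to a common factor. We define $\mu\colon S\to\bigoplus_KV_K$ to be the ring map with $\mu(x_a)=\psi_a$.

\subsection{The skein representations}

Put $q^{1/4}=e^{\pi\ii/(2K+4)}$ and $s=-q^{1/4}$. By \cite{AU15}, the monodromy of $V_K$ is the skein-theoretic WRT representation of \cite{BHMV95}. A nonseparating curve $\gamma$ splits $V_K$ into nonzero summands indexed by colours $0\le j\le K$. On the $j$th summand, $\gamma$ acts by $-q^{(j+1)/2}-q^{-(j+1)/2}$. Its Dehn twist, oriented as the positive loop around the curve in which $\gamma$ is pinched, acts by $q^{j(j+2)/4}$, up to a common scalar.

Two curves which meet once lie in a one-holed torus. Eliminating the third generator from the presentation of its skein algebra \cite{BP00} shows that they satisfy \eqref{eq:serre}.

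\section{The Connection in Theta Coordinates}\label{sec:formula}

In this section we prove Theorem~\ref{intro:1}. We work locally on $\T_g^\circ$, fix a vector field $v$, and omit $[\ell_v]$ from the notation. We treat levels one and two first, and then reduce the general level to these.

\begin{lem}\label{lem:level12}
There is a function $b$ with $\nabla_v\psi_a=b\,\psi_a$ for all $a$. The sections $\mu(\xi_m)$ form a frame of $V_2$, and $\nabla_v$ is diagonal in this frame.
\end{lem}

\begin{proof}
Let $M\in\mathsf H$ act on $V_1$ or $V_2$. By Theorem~\ref{thm:cited}(3), $M\nabla M^{-1}-\nabla$ is a scalar form. Its trace is $-d\log\det M$, which is zero as $M$ has finite order. So $\mathsf H$ commutes with $\nabla$. It acts irreducibly and by constant matrices in the frame $\psi_a$, and the first claim follows from Schur's lemma.

By Theorem~\ref{thm:cited}(1),(2) and \eqref{eq:riemann}, there is a nowhere vanishing function $c$ such that
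\begin{equation}\label{eq:ev}
\ev\mu(\xi_m)=c\,\theta_m^2\qquad\text{for all }m .
\end{equation}
The $\mu(\xi_m)$ are therefore nonzero. They have distinct characters, and there are $\dim V_2$ of them. So they span the eigenlines of $\mathsf H$ in $V_2$, and $\nabla$ preserves these lines.
\end{proof}

On $L_1^{\otimes K}$, let $\mathsf T^{(i)}$ be the level one Sugawara field of the $i$th factor, and define
\[
X^{(ik)}(z)=\sum_cJ^c_{(i)}(z)J^c_{(k)}(z),\qquad R^{(ik)}=X^{(ik)}-\mathsf T^{(i)}-\mathsf T^{(k)} .
\]
Expanding the square of the diagonal current gives $(K+2)\mathsf T_K=3\sum_i\mathsf T^{(i)}+\sum_{i<k}X^{(ik)}$. Each index lies in $K-1$ pairs, so
\[
\mathsf T_K-\sum_i\mathsf T^{(i)}=\frac1{K+2}\sum_{i<k}R^{(ik)} .
\]
Let $y_1,\dots,y_K\in S_1$ and $\phi_i=\mu(y_i)$. Lemma~\ref{lem:level12} says that $v(\phi_i)=b\phi_i-\phi_i\circ\mathsf T_1$. Substituting this into \eqref{eq:TUY}, we obtain
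\begin{equation}\label{eq:coset}
(\nabla_v-Kb)\,\mu(y_1\cdots y_K)=\frac1{K+2}\sum_{i<k}(\phi_1\otimes\dots\otimes\phi_K)\circ R^{(ik)}\Big|_{L_K}.
\end{equation}
In particular, the formula $r(y_1y_2)=(\phi_1\otimes\phi_2)\circ R^{(12)}|_{L_2}$ defines a linear map $r\colon S_2\to V_2$, namely $r=4(\nabla_v-2b)\mu$.

\begin{lem}\label{lem:r}
There is a function $b'$, independent of $m$, such that $r(\xi_m)=\big(2v(\log\theta_m)+b'\big)\mu(\xi_m)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:level12}, $r(\xi_m)$ is a multiple of $\mu(\xi_m)$, and we find the multiple by evaluating on the vacuum. Conformal blocks are $\mathfrak g$-invariant, and the adjoint representation has no nonzero invariant functional. Hence $\phi_i(J^c_n|0\rangle)=0$ for every mode $J^c_n$, and $X^{(12)}$ contributes nothing. For the other two terms we use $\phi_i(\mathsf T_1|0\rangle)=(b-v)\ev(\phi_i)$, which gives
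\[
\ev r(y_1y_2)=(v-2b)\ev\mu(y_1y_2).
\]
By linearity this holds for $\xi_m$, and \eqref{eq:ev} gives the claim with $b'=v(\log c)-2b$.
\end{proof}

\begin{thm}\label{thm:formula}
Locally on $\T_g^\circ$ there is a scalar $1$-form $\beta$ such that $\nabla\circ\mu=\mu\circ(\nabla^{1/(K+2)}+\beta)$ on sections of $S_K$.
\end{thm}

\begin{proof}
The inclusion of $L_K$ in $L_1^{\otimes K}$ factors through $L_2\otimes L_1^{\otimes(K-2)}$, with $L_2$ placed in any two factors $i,k$. So the $(i,k)$ term of \eqref{eq:coset} is the product $r(y_iy_k)\prod_{l\ne i,k}\phi_l$. By Lemmas~\ref{lem:r} and~\ref{lem:N}(2), every constant $f\in S_K$ satisfies
\[
(\nabla_v-Kb)\,\mu(f)=\frac{2^{-g-1}}{K+2}\sum_m\big(2v(\log\theta_m)+b'\big)\,\mu(N_mf).
\]
The terms containing $b'$ add up to a scalar multiple of $\mu(f)$. The remaining terms give $\mu(\Omega_vf)/(K+2)$, where $\Omega_v$ is the contraction of $\Omega$ with $v$.
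\end{proof}

\begin{cor}\label{cor:onto}
The map $\mu\colon S_K\to V_K$ is surjective at every point of $\T_g^\circ$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:formula}, $\mu$ commutes up to a nonzero scalar with parallel transport along any path. As $\T_g^\circ$ is connected, the rank of $\mu$ is constant. It is generically maximal by Theorem~\ref{thm:cited}(4).
\end{proof}

\section{Flatness}\label{sec:flat}

The form $\Omega$ is closed, so the curvature of $\nabla^h$ is $h^2\,\Omega\wedge\Omega$. This is traceless, so projective flatness is equivalent to flatness. By Lemma~\ref{lem:N}(4), Theorem~\ref{intro:2} amounts to deciding whether $\Omega\wedge\Omega$ vanishes on $S_3$.

\subsection{Genus at most four}

\begin{thm}\label{thm:flat}
If $g\le4$, then $\Omega\wedge\Omega=0$.
\end{thm}

\begin{proof}
Fix tangent vectors $v,w$ at a point of $\T_g^\circ$, and let $A=[\Omega_v,\Omega_w]$ act on $S_3$. By Lemma~\ref{lem:N}(3), $A$ is skew-symmetric and commutes with $\mathsf H$. The curvature of $V_3$ is scalar, so Theorem~\ref{thm:formula} gives $\mu\circ(A-\kappa)=0$ for some $\kappa\in\C$. By Corollary~\ref{cor:onto},
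\[
\operatorname{rank}(A-\kappa)\le\dim S_3-\dim V_3=
\begin{cases}20-20=0,&g=2,\\120-120=0,&g=3,\\816-800=16,&g=4.\end{cases}
\]
The transpose $-A-\kappa$ has the same rank. The sum $-2\kappa$ of these two operators is therefore not invertible, so $\kappa=0$. This settles $g=2$ and $g=3$.

Now let $g=4$. The element $-1\in\mathsf H$ acts on $S_3$ by $-1$, so $S_3\cong S_1\otimes W$ with $\mathsf H$ acting trivially on $W$, and $A=1\otimes A_0$. The invariant bilinear form on $S_1$ is unique up to scale, and it is symmetric. The form on $S_3$ is thus its tensor product with a nondegenerate symmetric form on $W$, for which $A_0$ is skew-symmetric. Since $\dim S_1=16$, the rank of $A_0$ is at most one. A skew-symmetric operator has even rank, so $A_0=0$.
\end{proof}

\begin{rmk}
The sixteen cubics in the kernel of $\mu$ in genus four were studied by Oxbury and Pauly \cite{OP99}. They are the partial derivatives of a single $\mathsf H$-invariant quartic.
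\end{rmk}

\subsection{Genus at least five}

The obstruction comes from curves on which exactly two theta constants vanish.

\begin{lem}\label{lem:five}
There is a point of $\T_5$ at which exactly two even theta constants vanish, and which is a limit of points at which exactly one vanishes.
\end{lem}

\begin{proof}
A smooth complete intersection of three quadrics in $\mathbb P^4$ is a canonical curve of genus five. Its vanishing even theta constants correspond bijectively to the rank three quadrics containing it, the ruling of such a quadric cutting out the half-canonical pencil (see \cite[Ch.~VI]{ACGH85}). Quadrics of rank at most three form a subvariety $D\subset\mathbb P^{14}$ of dimension $11$.

Take $Q_1=z_0^2+z_1^2+z_2^2$ and $Q_2=z_2^2+z_3^2+z_4^2$. The line they span meets $D$ only in $Q_1$ and $Q_2$. Projection from this line sends $D$ to a set of dimension at most $11$ in $\mathbb P^{12}$. So for general $Q_3$, the net spanned by $Q_1,Q_2,Q_3$ contains no other point of $D$. The surface $Q_1=Q_2=0$ has only four singular points, so by Bertini's theorem the net cuts out a smooth curve.

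Similarly, projection from $Q_1$ shows that a general net through $Q_1$ contains no other point of $D$. Perturbing $Q_2$ and $Q_3$ therefore gives the nearby curves.
\end{proof}

\begin{thm}\label{thm:notflat}
If $g\ge5$, then $\Omega\wedge\Omega\ne0$.
\end{thm}

\begin{proof}
Suppose that $\Omega\wedge\Omega=0$ in genus five. Let $o$ be the point of Lemma~\ref{lem:five}, and let $\theta_m,\theta_n$ be the theta constants which vanish there. After swapping $m$ and $n$ if necessary, there is a branch $Z$ of $\{\theta_m=0\}$ through $o$ on which $\theta_n$ is not identically zero. Taking the residue of $\Omega\wedge\Omega$ along $Z$ gives
\[
\sum_{m'\ne m}[N_m,N_{m'}]\dlog\theta_{m'}\big|_Z=0 .
\]
Pull this back to a holomorphic disc in $Z$, centred at $o$, whose other points are smooth points of the divisor $\{\theta_m\theta_n=0\}$. Only the term $m'=n$ has a pole at the centre. Hence $[N_m,N_n]=0$, which contradicts Lemma~\ref{lem:N}(5).

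For $g>5$ we argue by induction. By Lemma~\ref{lem:nodal}(2), the genus $g-1$ operators $\Omega_v$ are restrictions, to a common invariant subspace, of limits of the genus $g$ operators. If the latter commuted, then so would the former.
\end{proof}

\section{The Refined Representations}\label{sec:reps}

In this section $g\le4$, and we prove Theorem~\ref{intro:3}.

A mapping class identifies the spaces $H^0(J,2\Theta)$ at two points of $\T_g$, up to a scalar. In the bases $\Theta_a$, it does so by a matrix $U$ which normalises $\C^\times\mathsf H$. There are finitely many such matrices modulo scalars, so $U$ may be taken to be constant on $\T_g$. This gives a projective action of $\Mod(\Sigma_g)$ on the trivial bundle with fibre $S_K$, for which $\mu$ is equivariant.

The matrix $U$ permutes the lines $\C\xi_m$, so by Lemma~\ref{lem:N}(2) conjugation by $U$ permutes the $N_m$. By \eqref{eq:riemann}, the functions $\theta_m^2$ are permuted in the same way, up to constants and a common nowhere vanishing factor. As $\sum_mN_m$ is scalar, $\Omega$ is invariant up to a scalar form. With Theorem~\ref{thm:flat}, this justifies the following definition.

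\begin{defn}
The \emph{refined representation} $\rho_{K,h}\colon G_g\to PGL(S_K)$ is the monodromy of the flat projective connection which $\nabla^h$ induces on $\T_g^\circ/\Mod(\Sigma_g)$.
\end{defn}

Parallel transport is an entire function of $h$, so the family is holomorphic. Part (2) of Theorem~\ref{intro:3} follows from Theorem~\ref{thm:formula} and Corollary~\ref{cor:onto}. The next two propositions give the other parts.

\begin{prop}\label{prop:eigen}
A small positive loop around a generic irreducible nodal curve acts under $\rho_{K,h}$ with eigenvalues $q^{j^2/4}t^{j/2}$, for $0\le j\le K$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:nodal}, and restrict to a disc with coordinate $\alpha=u^{1/2}$. The connection has residue $h\,j(K-j)/2$ at $\alpha=0$. The loop acts by transport from $\alpha$ to $-\alpha$, followed by $U=\ii^j$. For $h\notin\mathbb Q$, Lemma~\ref{lem:gauge} shows that this operator is conjugate to
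\[
\ii^{\,j}\,e^{-\pi\ii h\,j(K-j)/2}=q^{j^2/4}\big(\ii\,q^{-K/4}\big)^j=q^{j^2/4}t^{j/2}.
\]
The statement for all $h$ follows by continuity of the characteristic polynomial.
\end{proof}

\begin{prop}
Let $g=3$ and $h=1/(K+2)$. If $K\le3$, then $\mu$ is an isomorphism. If $K\ge4$, then multiplication by the Coble quartic $F$ gives an exact sequence
\[
0\to(S_{K-4},\nabla^h)\xrightarrow{\;F\;}(S_K,\nabla^h)\xrightarrow{\;\mu\;}(V_K,\nabla)\to0
\]
in which both maps are horizontal up to scalar forms.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:cited}(5), the kernel of $\mu$ is the ideal $(F)$. Locally we may choose $F$ to vary holomorphically, and $\mathsf H$ acts on it by a character. Since $\Omega_v$ has order two, there is a derivation $E$ of $S$ with
\[
\Omega_v(Ff)=F\,\Omega_vf+f\,\Omega_vF+E(f).
\]
By Theorem~\ref{thm:formula}, the degree $K$ part of $(F)$ is preserved by $(K+2)v+\Omega_v$, for every $K$. The case $K=4$ gives $\Omega_vF=-6\,v(F)+c_1F$ for a function $c_1$. The case $K=5$ then gives
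\[
E(y)=-v(F)\,y+F\,c_2(y)\qquad(y\in S_1),
\]
where $c_2$ is an endomorphism of $S_1$. It commutes with $\mathsf H$, so it is a scalar. For constant $f\in S_{K-4}$ we conclude that
\[
\Omega_v(Ff)=F\,\Omega_vf-(K+2)\,v(F)f+\big(c_1+(K-4)c_2\big)Ff .
\]
In $\nabla^h_v(Ff)=v(F)f+h\,\Omega_v(Ff)$ the terms containing $v(F)$ therefore cancel, which proves the claim.
\end{proof}

\begin{rmk}\label{rmk:meridian}
For $g=3,4$, exactly one theta constant vanishes at a general point of $\T_g\smallsetminus\T_g^\circ$. The residue of $\nabla^h$ there is a positive rational multiple of $hN_m$. For $K\ge2$, the operator $N_m$ kills the harmonic polynomials for $\Delta_m$, and it acts by a positive integer on $\xi_m$ times a harmonic polynomial of degree $K-2$. So if $h\notin\mathbb Q$, a meridian of this divisor has infinite order under $\rho_{K,h}$, and $\rho_{K,h}$ does not factor through $\Mod(\Sigma_g)$.
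\end{rmk}

\section{Loop Operators}\label{sec:loops}

In this section we prove Theorem~\ref{intro:4}. We show that the relation between two loop operators is governed by a model which does not depend on the genus or the level. We then use genus two skein theory at infinitely many levels to verify the relation in that model.

\subsection{The connection in terms of roots}

Consider the miniversal deformation of the singularity $y^2=x^5$ of type $A_4$, or of $y^3+x^3y=0$ of type $E_7$. Pull it back to the Cartan subalgebra $\mathfrak h$ and compactify the fibres. We use the following standard facts (see \cite{AGV88}).

Over the complement $\mathfrak h^\circ$ of the root hyperplanes, the fibres are smooth curves of genus two and smooth plane quartics respectively. In particular, no even theta constant vanishes on them. Over a general point of the hyperplane $\alpha=0$, the fibre has one nonseparating node, whose smoothing parameter is $\alpha^2$ times a unit. The vanishing cycles $\gamma_i$ of the simple roots $\alpha_i$ meet once or not at all, according to the Dynkin diagram. The standard generators of the Artin group $\pi_1(\mathfrak h^\circ/W)$ thus give lifts of their Dehn twists to $G_g$.

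For a root $\alpha$, let $\sigma_\alpha\in\C^\times\mathsf H$ be an involution lifting the class of its vanishing cycle in $J[2]$. It is unique up to sign. Let $e_\alpha$ be the derivation of $S$ which extends it. In the coordinates of Lemma~\ref{lem:nodal} we have $e_\alpha=\pm(K-2j)$. For a simple root we choose the sign $+$ and write $e_i$.

\begin{prop}\label{prop:roots}
On $\mathfrak h^\circ$ we have, up to a scalar form,
\begin{equation}\label{eq:roots}
\nabla^h=d+\frac h8\sum_{\alpha>0}(K^2-e_\alpha^2)\dlog\alpha .
\end{equation}
\end{prop}

\begin{proof}
The group $\pi_1(\mathfrak h^\circ)$ is generated by loops which act as squares of Dehn twists, so it acts trivially on $J[2]$. Hence each $(\theta_m/\theta_n)^8$ is a single-valued function on $\mathfrak h^\circ$. It is nowhere zero and invariant under scaling. By Lemma~\ref{lem:nodal} it is meromorphic along each hyperplane. Dividing by the appropriate product of powers of roots leaves a homogeneous, nowhere zero, entire function, which must be constant. So, up to a scalar form, $\Omega$ is a constant linear combination of the forms $d\log\alpha$. By Lemma~\ref{lem:nodal}(1), the coefficient of $d\log\alpha$ is $j(K-j)/2=(K^2-e_\alpha^2)/8$.
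\end{proof}

\begin{rmk}
The link between genus three theta constants and $E_7$ is classical (see \cite{DO88}). Formula \eqref{eq:roots} has the shape of the Casimir connection of \cite{MTL05}, and in genus two it has the shape of the formula in \cite{vGdJ98}.
\end{rmk}

Let $T_i$ be transport for \eqref{eq:roots} along the standard half turn around $\alpha_i=0$, followed by $U_i=\ii^{(K-e_i)/2}$. This is a linear lift of the image under $\rho_{K,h}$ of the $i$th generator.

\subsection{The relations}

Let $K\ge3$ be odd. We call $h$ \emph{good} if $h\notin\mathbb Q$, or if $p=K+2$ is prime and $h=1/p$. We shall use the following observation twice. If $n,n'$ are integers of the same parity with $|n|,|n'|\le K+1$, and $h$ is good, then
\begin{equation}\label{eq:nonres}
h(n^2-n'^2)/8\text{ is not a nonzero integer.}
\end{equation}
Indeed, in the prime case $n\pm n'$ are even and smaller than $2p$ in absolute value.

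By \eqref{eq:nonres} and Lemma~\ref{lem:gauge}, for good $h$ the operator $T_i$ is diagonalisable, with eigenvalues
\[
\nu_j=q^{j^2/4}t^{j/2}=\ii^{\,j}q^{-j(K-j)/4}.
\]
These are distinct. In both good cases, $\nu_j^4=\nu_{j'}^4$ forces $j'\in\{j,K-j\}$, and $\nu_{K-j}/\nu_j=\pm\ii$ because $K$ is odd.

\begin{defn}
For good $h$, the \emph{loop operator} $O_i$ acts on the $\nu_j$-eigenspace of $T_i$ by the scalar $\lambda_j=q^{j/2}t^{1/2}+q^{-j/2}t^{-1/2}$.
\end{defn}

\begin{lem}\label{lem:skein}
If $p=K+2$ is prime and $h=1/p$, then $-O_i$ descends to the action of $\gamma_i$ on $V_K$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:formula}, $T_i$ descends to $\kappa$ times the skein-theoretic twist, for some scalar $\kappa$. Both $T_i$ and that twist have the set of eigenvalues $\{\zeta^{n^2-1}\mid1\le n\le p-1\}$, where $\zeta=e^{2\pi\ii/4p}$. So multiplication by $\kappa$ permutes this set. Thus $\kappa$ is a power of $\zeta$ whose order divides $p-1$, which gives $\kappa=\zeta^{pk}$ for some $k$. Modulo $4$, the exponents $n^2$ take exactly the values $0$ and $1$. This forces $4\mid k$, so $\kappa=1$. The $\nu_j$-eigenspace in $V_K$ is therefore the summand of colour $j$, on which $\gamma_i$ acts by $-\lambda_j$.
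\end{proof}

\begin{thm}\label{thm:loops}
Let $h$ be good. If $i,k$ are not adjacent, then $O_i$ and $O_k$ commute. If they are adjacent, then \eqref{eq:serre} and \eqref{eq:twist} hold.
\end{thm}

\begin{proof}
If $i,k$ are not adjacent, the group commutator of $T_i$ and $T_k$ is a scalar of determinant one, so it does not depend on $h$. At $h=0$ it is the commutator of $U_i$ and $U_k$, which is trivial. So $T_i$ and $T_k$ commute, and hence so do $O_i$ and $O_k$.

Now let $i,k$ be adjacent. The involutions attached to the roots $\alpha_i,\alpha_k,\alpha_i+\alpha_k$ anticommute and multiply like the Pauli matrices. So the corresponding derivations span a copy of $\mathfrak{sl}_2$, for which $S_1$ is a sum of standard representations. The irreducible summands of $S_K$ have odd highest weights $l\le K$. On such a summand the three operators $e_\alpha^2$ add up to $(l+1)^2-1$.

Restrict \eqref{eq:roots} to a small plane orthogonal to the face $\alpha_i=\alpha_k=0$ of the Weyl chamber, at a general point of that face. By \eqref{eq:nonres}, Lemma~\ref{lem:gauge} applies. It conjugates $T_i$ and $T_k$ simultaneously to the operators defined by keeping only these three roots in \eqref{eq:roots}. Those operators preserve each irreducible summand, and up to scalars they depend only on $l$ and $h$.

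Apply Lemma~\ref{lem:gauge} again, along each of the two walls. On the summand of highest weight $l$ we obtain
\[
O_i=C_i(h)\;\ii\big(q^{-e_i/4}-q^{e_i/4}\big)\;C_i(h)^{-1},
\]
and likewise for $O_k$. Here $C_i(h)^{\pm1}$ depend only on $l$ and $h$. They are meromorphic in $h\in\C$, and holomorphic at $0$ and at the good values. The difference of the two sides of \eqref{eq:serre} on this summand is therefore a meromorphic function $D_l(h)$, holomorphic at $0$, which is independent of both $K$ and $g$.

To compute $D_l$, take $g=2$ and $K=p-2$ for any prime $p\ge\max(5,l+2)$. Then $S_K=\operatorname{Sym}^K(\C^2\oplus\C^2)$ contains a summand of highest weight $l$. The map $\mu$ is an isomorphism, since $SU_C(2)=\mathbb P^3$ in genus two. Two curves meeting once satisfy \eqref{eq:serre}, so Lemma~\ref{lem:skein} gives $D_l(1/p)=0$. These zeros accumulate at $0$, and hence $D_l=0$. This proves \eqref{eq:serre}.

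Finally, consider the block of $O_k$ which maps the $j$th eigenspace of $O_i$ to the $j'$th. Relation \eqref{eq:serre} says that this block is killed by $(\lambda_{j'}-\lambda_{j+1})(\lambda_{j'}-\lambda_{j-1})$. The numbers $\lambda_{-1},\dots,\lambda_{K+1}$ are distinct for good $h$, so the block vanishes unless $j'=j\pm1$. For those two values a direct calculation gives
\[
\frac{\nu_{j'}}{\nu_j}=\frac{q^{1/4}\lambda_{j'}-q^{-1/4}\lambda_j}{q^{1/2}-q^{-1/2}},
\]
which is \eqref{eq:twist}.
\end{proof}

\appendix

\section{Calculation near a Nodal Curve}

Let $C_0$ be obtained from a smooth curve $C'$ of genus $g-1$ by identifying two points $p,p'$. Choose the homology basis of the nearby smooth curves so that the last $a$-cycle vanishes. Then
\[
\tau=\begin{pmatrix}\tau'&w\\ w^T&\tau_{gg}\end{pmatrix},\qquad u=e^{2\pi\ii\tau_{gg}},
\]
where $\tau'$, $w$ and $u$ are holomorphic on the deformation space of $C_0$, and $u$ is a local equation for the nodal locus. On that locus, $\tau'$ is the period matrix of $C'$ and $w$ is the Abel--Jacobi image of $p-p'$ \cite[Ch.~III]{Fay73}.

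Write $m'$ for the characteristic obtained from $m=(\epsilon,\delta)$ by deleting the last entries; it need not be even. Collecting powers of $u$ in the theta series gives
\begin{equation}\label{eq:expand}
\theta_m=\begin{cases}\theta_{m'}(\tau',0)+O(u^{1/2}),&\epsilon_g=0,\\[2pt]
2\,\ii^{\delta_g}u^{1/8}\big(\theta_{m'}(\tau',w/2)+O(u)\big),&\epsilon_g=1.\end{cases}
\end{equation}
We call $C_0$ \emph{generic} if all these leading coefficients are nonzero.

Generic curves exist. For general $C'$, the even theta functions are nonzero at the origin and the odd ones have nonzero gradient there, so it suffices to take $p'$ close to a general point $p$. Moreover, if a leading coefficient vanishes at $C_0$, then the zero set of $u^{-\epsilon_g/8}\theta_m$ contains smooth curves arbitrarily near $C_0$. This cannot happen in genus two. It also cannot happen for a one-nodal plane quartic, since its small deformations are plane quartics. So the nodal curves of Section~\ref{sec:loops} are generic.

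\begin{lem}\label{lem:nodal}
Let $C_0$ be generic, and let $j$ be the operator on $S_K$ giving the degree in the variables $x_a$ with $a_g=1$.
\begin{enumerate}
\item The form $\Omega-\frac14\,j(K-j)\dlog u$ is holomorphic on the double cover with coordinate $u^{1/2}$. The Dehn twist $\tau_{gg}\mapsto\tau_{gg}+1$ has matrix $U=\ii^j$.
\item Let $v$ be a holomorphic vector field with $v(u)=0$. As $u\to0$, the operator $\Omega_v$ has a limit. This limit preserves the polynomial ring in the $x_a$ with $a_g=0$, and acts on it as the genus $g-1$ operator $\Omega_{v'}$, where $v'$ is the induced deformation of $C'$. Every $v'$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
The quadrics $\xi_m$ with $\epsilon_g=1$ span the part of $S_2$ where $j=1$, and the others span the part where $j$ is even. By Lemma~\ref{lem:N}(2),
\[
2^{-g}\sum_{\epsilon_g=1}N_m=2\,j(K-j).
\]
Together with \eqref{eq:expand}, this gives the polar part. The twist multiplies $\Theta_a$ by $\ii^{a_g}$, which completes (1).

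For (2), the limit exists by \eqref{eq:expand}. Let $f$ be a polynomial in the $x_a$ with $a_g=0$. If $\epsilon_g=1$, then $\Delta_mf=0$. The characteristics with $\epsilon_g=0$ come in pairs $m_0,m_1$ with the same even $m'$. Both $v(\log\theta_{m_0})$ and $v(\log\theta_{m_1})$ tend to $v'(\log\theta_{m'})$, and $(N_{m_0}+N_{m_1})f=2N_{m'}f$. The factor $2$ turns $2^{-g}$ into $2^{-(g-1)}$. The last claim holds because $C'$, $p$ and $p'$ can be deformed freely.
\end{proof}

\section{A Gauge Lemma}

The following statement is standard. We include the proof because we need the uniqueness.

\begin{lem}\label{lem:gauge}
Let $d+\sum_\alpha A_\alpha\dlog\alpha+B$ be a flat connection near $0\in\C^n$, where the $\alpha$ are finitely many linear forms, the $A_\alpha$ are constant matrices and $B$ is holomorphic. Suppose that no two eigenvalues of $A=\sum_\alpha A_\alpha$ differ by a nonzero integer. Then there is a unique holomorphic gauge transformation $H$ with $H(0)=1$ which takes the connection to $d+\sum_\alpha A_\alpha\dlog\alpha$. It depends holomorphically on parameters, and it respects any symmetry of the connection which consists of a linear map of $\C^n$ and a constant matrix.
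\end{lem}

\begin{proof}
Let $E$ be the Euler vector field. The transformed connection form contracts with $E$ to give $A$ exactly when
\[
E(H)+[A,H]+B(E)H=0 .
\]
Expand $H$ in homogeneous polynomials. Since $k+\operatorname{ad}A$ is invertible for $k\ge1$, with inverse of norm $O(1/k)$, this equation has a unique solution with $H(0)=1$, and the solution converges.

The transformed connection is $d+\sum A_\alpha\dlog\alpha+B'$, where $B'(E)=0$ and $B'$ is a sum of homogeneous terms $B'_k$ of degree $k\ge1$. Contracting the flatness equation with $E$ gives $(k+\operatorname{ad}A)B'_k=0$, so $B'=0$. The dependence on parameters follows from the recursion, and the statement about symmetries follows from uniqueness.
\end{proof}

\end{document}
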